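# Interference Alignment over a Given Channel: Undecidability and Exact Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose we are given the matrices of a $K$-user interference channel and ask how many degrees of freedom (DoF) it supports. Razaviyayn, Sanjabi and Luo proved that this question is NP-hard for linear beamforming in the spatial domain. We first prove that it is undecidable once coding over time is allowed. This holds for the information-theoretic DoF, already for single-antenna channels with gains 0 and 1, and also for MIMO channels with four users. We then classify the spatial problem for every family of antenna and stream configurations. It is polynomial time solvable if all transmitters, or all receivers, have no spare antenna, or if no node has more than one. Otherwise it is complete for the existential theory of the underlying field. Finally, over the complex numbers, the spatial problem is polynomial time solvable for two users, NP-complete for three, and complete for the existential theory for four or more.

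## I. Introduction

When several transmitter–receiver pairs share a medium, their throughput at high SNR is governed by the total DoF, the coefficient of the logarithm in the sum capacity. Interference alignment [2] increases the DoF by confining the interference at each receiver to a small subspace. It may use the antennas alone, or it may also code over many channel uses. In either case one would like an algorithm that reads the channel matrices and reports what is achievable.

For generic matrices, spatial feasibility is understood in several symmetric cases [3], [4] and has a randomized polynomial time test [5]. For given matrices, Razaviyayn, Sanjabi and Luo [1] proved that maximizing the total spatial DoF is NP-hard. They also proved that checking a DoF tuple is NP-hard with three antennas per node and polynomial with at most two. Liu, Dai and Luo [6] obtained NP-hardness of zero-leakage alignment with two antennas on one side and three on the other. These reductions use an unbounded number of users, and we know of no lower bound beyond NP-hardness.

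Less is known when arbitrary codes are allowed. The DoF is then an optimization over input distributions [7] and depends on the arithmetic of the gains [8]. Undecidability is known for some other problems in information theory. Li [9] proved it for the solvability of network coding, Kühne and Yashfe [10] for almost multilinear matroids, and Yashfe [11] for limits of entropy functions.

In this paper, we prove three results.

1. The total DoF is undecidable for single-antenna channels with gains 0 and 1, and for four-user MIMO channels (Theorem 1). No linearity is assumed of the codes.
2. Spatial feasibility obeys a dichotomy determined by the numbers of spare antennas (Theorem 2). The tractable side includes new cases, such as $d$ streams on $d+1$ antennas for every $d$.
3. The complexity of spatial feasibility over $\mathbb C$ is determined for every fixed number of users (Theorem 3).

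Encoding the word problem of a solvable group by a Dowling-type configuration is the plan of [10]. Turning a configuration into an interference pattern follows the use of matroids in index coding [12], [13]. The main new step is a converse valid for all codes. In place of the Desargues theorem of [11], it uses the additive structure of the channel and entropic sumset inequalities [14], in a gluing argument reminiscent of biased graphs [15]. Our spatial reductions are in the tradition of Mnëv [16] and Reineke [17], and our algorithm extends the 2-SAT method of [1].

We leave three questions open. The first is whether the DoF of three users is decidable; for two users the capacity region is known within a constant gap [18]. The second is whether the DoF can be approximated to any prescribed accuracy, which Theorem 1 does not exclude; see [19] for a related conjecture. The third is whether the three-user spatial problem over $\mathbb R$ is in NP.

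## II. System Model

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. User $k$ has $M_k$ transmit and $N_k$ receive antennas, and its receiver observes
$$y_k=\sum_{j=1}^K H_{kj}x_j+n_k,$$
where $n_k$ is white Gaussian noise. The matrices $H_{kj}$ are rational and form the input to all our problems.

A tuple $(d_1,\dots,d_K)$ is *spatially feasible* if there are $U_k\in\mathbb F^{N_k\times d_k}$ and $V_k\in\mathbb F^{M_k\times d_k}$ with
$$U_k^TH_{kj}V_j=0\quad(j\ne k),\qquad \operatorname{rank}(U_k^TH_{kk}V_k)=d_k. \tag{1}$$
If transmitter $j$ is assigned a subspace $\mathcal S_j$ and $\mathcal I_k=\sum_{j\ne k}H_{kj}\mathcal S_j$, then
$$d_k=\dim(H_{kk}\mathcal S_k+\mathcal I_k)-\dim\mathcal I_k \tag{2}$$
is feasible. Indeed, each user can shrink its subspace to this dimension without harming the others.

A *linear scheme of length $T$* is a solution of (1) for the matrices $H_{kj}\otimes\mathbf I_T$. It achieves the DoF tuple $(d_k/T)$. For arbitrary codes, let $C_\Sigma(P)$ be the sum capacity with power $P$ per transmitter and real signals. The total DoF is
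$$D(H)=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.$$
The DoF region is defined in the same way and is taken to be closed. Since the gains are real, a complex channel use is two real ones, so complex signals give the same DoF.

We write $\exists\mathbb F$ for the class of problems that reduce in polynomial time to the solvability over $\mathbb F$ of integer polynomial equations. One has $\mathrm{NP}\subseteq\exists\mathbb C\subseteq\exists\mathbb R\subseteq\mathrm{PSPACE}$. Spatial feasibility is in $\exists\mathbb F$, because the rank condition asserts the existence of an inverse.

## III. Undecidability of Optimal Interference Alignment

In this section, we show that no algorithm determines the DoF of a given channel. Parts (a) and (b) below concern the kinds of channel matrices used in the hardness proofs of [1].

**Theorem 1.** *Each of the following problems is undecidable.*

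*(a) Given a $K$-user single-antenna channel with gains in $\{0,1\}$, is $D(H)=K/3$?*

*(b) Given a channel with three antennas per node and all $H_{kj}\in\{0,\mathbf I_3\}$, is $(1,\dots,1)$ in the DoF region?*

*(c) Given a four-user MIMO channel with integer matrices, is $D(H)=\sum_k\operatorname{rank}H_{kk}$?*

*The same holds for the DoF approached by linear schemes of unbounded length.*

We need three lemmas, all proved in the Appendix. The first replaces the Gaussian channel by discrete entropies, in the spirit of [7], [8]. Given integer random arrays $X_1,\dots,X_K$ with one row per transmit antenna, a *form* is an integer combination of rows of finitely many independent copies of these arrays.

**Lemma 1.** *For a channel with integer matrices there is a sequence of tuples of independent arrays $X_1,\dots,X_K$ along which the suitably normalized entropy of every finite list $A$ of forms has a limit $h(A)$. A single form has $h\le1$, and*
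$$D(H)\le\sum_kR_k,\qquad R_k=h(H_{kk}X_k+W_k)-h(W_k),\qquad W_k=\sum_{j\ne k}H_{kj}X_j .$$

The function $h$ satisfies all the Shannon inequalities. For lists $A,B$ of equal length, we say that $A$ *absorbs* $B$, written $A\succeq B$, if $h(A+B)=h(A)$ for independent copies of $A$ and $B$.

**Lemma 2.** *Let $A,B,C$ be independent lists of equal length and let $G$ be an integer matrix.*

*(a) Both $h(GA+GB)-h(GA)$ and $h(A+B+C)-h(A+C)$ lie between $0$ and $h(A+B)-h(A)$.*

*(b) If $A\succeq B$, then $GA\succeq GB$ and $h(A)\ge h(B)$. Moreover, $B$ can be added to or removed from any sum of independent terms containing $A$ without changing its entropy. If also $h(A)=h(B)$, then $B\succeq A$. Absorption is transitive, and $A\succeq B$, $A\succeq C$ imply $A\succeq B+C$.*

*(c) If $A\succeq A$, the integer matrices $G$ with $A\succeq GA$ form a ring containing $\pm\mathbf I$. If $cG$ is in this ring for an integer $c\neq0$, then so is $G$.*

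Kharlampovich [20] constructed a finitely presented solvable group $\Gamma$ with an undecidable word problem. We use it in the following form.

**Lemma 3.** *From a word $\omega$ in the generators of $\Gamma$ one can compute a finite set $\Sigma$, two distinct symbols $e,z\in\Sigma$, and a set $\Lambda\subseteq\Sigma^3$ containing all $(a,e,a)$ and $(e,a,a)$, with these properties.*

*(a) If $\omega=1$ in $\Gamma$, the word $z$ can be turned into the word $e$ by replacements $ab\leftrightarrow c$ with $(a,b,c)\in\Lambda$.*

*(b) If $\omega\ne1$, then for every $\varepsilon>0$ there are $t$ and invertible real $t\times t$ matrices $A_a$, $a\in\Sigma$, such that $A_e=\mathbf I$, the matrix $A_z-\mathbf I$ is invertible, and $\operatorname{rank}(A_aA_b-A_c)\le\varepsilon t$ for all $(a,b,c)\in\Lambda$.*

*Proof of Theorem 1.* From $\omega$ we construct channels whose DoF bound is approached by linear schemes if $\omega\neq1$, and by no codes at all if $\omega=1$.

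**Step 1: The single-antenna channel.** The *points* are $1,2,3$ and symbols $a_{ij}$, for $a\in\Sigma$ and $1\le i<j\le3$. A *test* is a tuple of points $(p,q,s;r)$. Its intended meaning is that $p,q,s$ form a basis and that $r$ lies in the span of $p$ and $q$. With $k$ denoting the index other than $i$ and $j$, we use the following tests:

- (T1) $(i,j,k;\,a_{ij})$ for every $a_{ij}$;
- (T2) $(a_{ij},i,k;\,i)$ and $(a_{ij},j,k;\,j)$ for every $a_{ij}$;
- (T3) $(a_{12},b_{23},1;\,c_{13})$ for every $(a,b,c)\in\Lambda$;
- (T4) $(z_{12},e_{12},3;\,z_{12})$.

Each test contributes three users, with *labels* $p$, $q$ and $s$. Every receiver hears its own transmitter. In addition, the three receivers hear all transmitters in the network whose labels lie in $\{q,s\}$, in $\{p,s\}$ and in $\{p,q,r\}$, respectively. These links have gain 1, and all others have gain 0. Call this channel $H$. It has $K/3$ tests, and every point labels at least two users.

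**Step 2: Achievability.** Let $\omega\ne1$, take the matrices of Lemma 3(b), and put $T=3t$. Write $\mathbb R^T$ as a direct sum of three copies $\mathcal S_1,\mathcal S_2,\mathcal S_3$ of the space of row vectors $\mathbb R^t$. Let $\mathcal S_{a_{ij}}$ consist of the vectors with $x$ in position $i$, $-xA_a$ in position $j$, and zero in the remaining position.

In every test, $\mathcal S_p\oplus\mathcal S_q\oplus\mathcal S_s=\mathbb R^T$, because the matrices $A_a$ and $A_z-\mathbf I$ are invertible. Also
$$\dim(\mathcal S_p+\mathcal S_q+\mathcal S_r)\le2t+\varepsilon t.$$
Here the excess over $2t$ is $\operatorname{rank}(A_aA_b-A_c)$ in (T3) and zero in the other tests. Give each user the subspace of its label. By (2), it achieves at least $(1-\varepsilon)/3$ DoF.

**Step 3: Consequences of full DoF.** In Steps 3–5 we prove the following claim.

> *Claim.* For any independent forms $X_v$, one for each user $v$ of $H$, the quantities $R_v$ of Lemma 1 satisfy $\sum_vR_v\le K/3$. Equality implies $\omega\ne1$.

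In these steps we multiply $h$ by 3, so the bound to be proved is $K$. Let $Y_p$ be the sum of the $X_v$ with label $p$, and put $\rho(Q)=h(\sum_{p\in Q}Y_p)$. Then $\rho\le3$, and $\rho$ is monotone and submodular by Lemma 2(a). If $v$ has label $p$ and its interferers have label set $Q$, then
$$R_v\le h(X_v)\le\rho(p),\qquad R_v\le\rho(Q\cup\{p\})-\rho(Q).$$
List the three labels of a test in any order $p_1,p_2,p_3$. By submodularity, the three rates are at most
$$\rho(p_1),\qquad\rho(p_1,p_2)-\rho(p_1),\qquad\rho(p_1,p_2,p_3)-\rho(p_1,p_2).$$
Their sum is at most 3, which proves the bound.

Suppose now that equality holds. It then holds for every test and every order. Hence $R_v=h(X_v)=\rho(p)$ for every user with label $p$, and every test satisfies
$$\rho(p)+\rho(q)+\rho(s)=\rho(p,q,s)=3,\qquad\rho(p,q,r)\le3-\rho(s).$$
Comparing (T1) with (T2) gives $\rho(a_{ij})=\rho(i)=\rho(j)$, so every point has $\rho=1$. Therefore, in every test,
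$$\rho(p,q,s)=3,\qquad\rho(p,q)=\rho(p,s)=\rho(q,s)=\rho(p,q,r)=2. \tag{3}$$

Write $Y_p=X+X'$, where $X$ is one summand and $X'$ is the sum of the others. All three forms have entropy 1, so $X\succeq X'\succeq X$. Lemma 2(b) gives $X\succeq Y_p\succeq X$, and hence $Y_p\succeq Y_p$. By Lemma 2(c), $Y_p$ and $-Y_p$ absorb each other. It follows that
$$\text{a signed sum of independent copies of the }Y_p\text{, with label set }Q,\text{ has entropy }\rho(Q). \tag{4}$$

**Step 4: Flat diagrams.** A *diagram* $\Theta$ is a finite connected multigraph whose vertices have types 1, 2 or 3. Each edge goes from a lower type to a higher type and carries a symbol of $\Sigma$. Let $|\Theta|$ be the number of vertices plus the number of edges.

Give each vertex $x$ of type $i$ a copy $Y_x$ of $Y_i$. Give each edge $f:x\xrightarrow{a}y$ between types $i$ and $j$ a copy $Y_f$ of $Y_{a_{ij}}$. All these copies are independent. Put
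$$F_f=Y_f+Y_x-Y_y,$$
and let $F_\Theta$ be the list of all the $F_f$.

By (T2), (3) and (4), $h(Y_f-Y_y)=2=h(Y_f,Y_y)$. Thus $F_f$ and $Y_x$ determine $Y_f$ and $Y_y$, in the sense that the conditional value of $h$ is zero. Likewise, $F_f$ and $Y_y$ determine $Y_f$ and $Y_x$. By connectedness, $h(F_\Theta,Y_x)=|\Theta|$ for every vertex $x$. Consequently
$$h(F_\Theta)=|\Theta|-h(Y_x\mid F_\Theta)\ge|\Theta|-1. \tag{5}$$
Call $\Theta$ *flat* if equality holds in (5). We need four facts.

*(i) A connected subdiagram of a flat diagram is flat.* Removing conditions cannot decrease $h(Y_x\mid F_\Theta)$.

*(ii) If two flat diagrams have a nonempty connected intersection, their union is flat.* By submodularity and (5),
$$h(F_{\Theta\cup\Theta'})\le(|\Theta|-1)+(|\Theta'|-1)-(|\Theta\cap\Theta'|-1)=|\Theta\cup\Theta'|-1.$$

*(iii) For $(a,b,c)\in\Lambda$, the triangle $x\xrightarrow{a}y\xrightarrow{b}w$, $x\xrightarrow{c}w$ is flat.* Write its edge forms as $F=(F_a,F_b,F_c)$, and let $Y'$ be a fresh copy of $Y_1$. By (T1), (3) and (4), each of $F_a+Y'$, $F_b$ and $F_c$ has entropy 2. The vertex variables cancel in $F_a+F_b-F_c$, which is therefore a signed sum with labels $a_{12},b_{23},c_{13}$. Lemma 2(a) with $G=(1,1,-1)$, together with (T3), gives
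$$6-h(F)\ \ge\ h(F_a+Y',F_b,F_c)-h(F)\ \ge\ \rho(a_{12},b_{23},c_{13},1)-\rho(a_{12},b_{23},c_{13})=1.$$
So $h(F)\le5$, as required.

*(iv) Two parallel edges $x\xrightarrow{z}y$ and $x\xrightarrow{e}y$ between types 1 and 2 do not form a flat diagram.* By (T4), the difference of their forms has entropy 2, so it determines both edge variables. The forms then determine $Y_x-Y_y$. This also has entropy 2 and so determines $Y_x$. Hence $h(Y_x\mid F_\Theta)=0$.

By (ii) and (iii), we may attach a triangle from $\Lambda$ to a flat diagram along one or two of its sides, and the result is flat. The missing sides, and the missing vertex if there is one, are taken to be new.

**Step 5: Rewriting inside flat diagrams.** A diagram *carries* the word $a^{(1)}\cdots a^{(l)}$ from $x_0$ to $y_0$ if it contains a zigzag between types 1 and 2 of the form
$$x_0\xrightarrow{a^{(1)}}\cdot\xleftarrow{e}\cdot\xrightarrow{a^{(2)}}\cdot\xleftarrow{e}\cdots\xrightarrow{a^{(l)}}y_0 .$$
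Let $(a,b,c)\in\Lambda$, and suppose a flat diagram contains $x\xrightarrow{a}y\xleftarrow{e}x'\xrightarrow{b}y'$. Attach four triangles in turn:

1. $(b,e,b)$ on $x',y',w$, with $w$ new, which adds $y'\xrightarrow{e}w$ and $x'\xrightarrow{b}w$;
2. $(e,b,b)$ on $x',y,w$, which adds $y\xrightarrow{b}w$;
3. $(a,b,c)$ on $x,y,w$, which adds $x\xrightarrow{c}w$;
4. $(c,e,c)$ on $x,y',w$, which adds $x\xrightarrow{c}y'$.

Conversely, given $x\xrightarrow{c}y'$, attach the same triangles in the order 4, 3, 2, 1. The first three introduce the new vertices $w$, $y$ and $x'$, and the result contains $x\xrightarrow{a}y\xleftarrow{e}x'\xrightarrow{b}y'$. Thus either replacement $ab\leftrightarrow c$ in a carried word can be realized by enlarging the diagram while keeping it flat.

Suppose $\omega=1$. Start from a single edge $x_0\xrightarrow{z}y_0$, which is flat by (i) and (iii). By Lemma 3(a), some flat diagram contains this edge and also an edge $x_0\xrightarrow{e}y_0$. This contradicts (i) and (iv), and proves the Claim.

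By Lemma 1 and Step 2, $D(H)=K/3$ if and only if $\omega\ne1$. This proves (a). One use of $H\otimes\mathbf I_3$ is three uses of $H$, so (b) follows as well.

**Step 6: A four-user channel.** We restore the original normalization of $h$. Let $\pi_1,\pi_2,\pi_3$ be integer $m\times n$ matrices of rank $m$, and set $\pi_4=\pi_1$. Let the columns of the integer matrix $J_k$ be a basis of $\ker\pi_k$. Let $\Delta$ and $G$ be integer $n\times n$ matrices.

Transmitters $k=1,2,3$ send $(x_k,f_k)\in\mathbb F^n\times\mathbb F^{n-m}$, and transmitter 4 sends $f_4\in\mathbb F^{n-m}$. Apart from noise, the outputs are
$$\begin{aligned}y_1&=(\pi_1x_1,\ J_1f_1+x_2+x_3), & y_2&=(\pi_2x_2,\ J_2f_2+x_1+x_3),\\ y_3&=(\pi_3x_3,\ J_3f_3+x_1+\Delta x_2), & y_4&=J_4f_4+x_1+Gx_2.\end{aligned} \tag{6}$$
The direct links have ranks $n,n,n,n-m$.

To simulate $H$, take $m=K$ and $n=2K$, with two coordinates $v$ and $\hat v$ for each user $v$ of $H$. Choose the matrices as follows.

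- $\Delta=\operatorname{diag}(1,\dots,n)$.
- $G_{\hat vu}=1$ if receiver $v$ hears transmitter $u\ne v$, and all other entries of $G$ are zero.
- $\pi_1=\pi_2$ maps a vector $\xi$ to $(\xi_v+\xi_{\hat v})_v$.
- For each test, with users $u,v,w$, the map $\pi_3$ has the outputs $\xi_u+\xi_v+\xi_w$, $\ \xi_{\hat u}-\xi_{\hat v}$ and $\xi_{\hat v}-\xi_{\hat w}$.

We show that (6) has total DoF $4n-m$ if and only if $\omega\neq1$.

Let $\omega\ne1$. Let $\mathcal S_v\subset\mathbb R^T$ be the subspace of user $v$ in Step 2, and let $\mathcal S_{\hat v}$ be the sum of the subspaces of the other two users in its test. Put $\mathcal S=\bigoplus_v(\mathcal S_v\oplus\mathcal S_{\hat v})$. This space has dimension $mT$ and is invariant under $\Delta$. Each $\pi_k$ is bijective on it; for $\pi_3$, note that $\mathcal S_{\hat u}\cap\mathcal S_{\hat v}\cap\mathcal S_{\hat w}=0$. Moreover, $\dim(\mathcal S+G\mathcal S)\le mT+K\varepsilon t$. Restrict $x_1,x_2,x_3$ to $\mathcal S$ and leave the $f_k$ free. By (2), the first three users obtain $nT$ streams each, and the fourth obtains at least $(n-m)T-K\varepsilon t$.

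Conversely, suppose the total DoF is $4n-m$, and apply Lemma 1. Write $X_k$ and $X_k^{\circ}$ for the arrays corresponding to $x_k$ and $f_k$, and $W_k$ for the $n$ interference forms at receiver $k$. The list $J_kX_k^{\circ}+W_k$ is determined by $\pi_kW_k$ and $n-m$ further forms. Hence
$$R_k\le h(\pi_kX_k)+(n-m)+h(\pi_kW_k)-h(W_k),$$
where the first term is absent for $k=4$. Full DoF forces $h(\pi_kX_k)=m$ for $k\le3$, and $h(W_k)=h(\pi_kW_k)\le m$ for all $k$.

It follows that $X_1,X_2,X_3$ have entropy $m$ and absorb one another. It also follows that $X=X_1$ absorbs $X$, $\Delta X$ and $GX$. The ring of Lemma 2(c) therefore contains $\Delta$ and $G$. By polynomial interpolation in $\Delta$, it contains every diagonal matrix unit $E_{ii}$. So it also contains $E_{\hat vu}=E_{\hat v\hat v}GE_{uu}$ whenever $G_{\hat vu}=1$.

Let $Z=\sum_iE_{ii}X^{(i)}$, where the $X^{(i)}$ are independent copies of $X$. The coordinates of $Z$ are independent, $X\succeq Z$, and $h(Z)\ge h(X)$ by subadditivity. So $X$ and $Z$ absorb each other, and $h(Z)=h(\pi_1Z)=h(\pi_3Z)=m$. The equalities for $Z$ and $\pi_1Z$ give
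$$h(Z_v+Z_{\hat v})=h(Z_v)+h(Z_{\hat v})=1\quad\text{for all }v.$$
The equality for $\pi_3Z$ gives $K\le\sum_vh(Z_v)+2K/3$. Finally, taking coordinate $\hat v$ in $X\succeq E_{\hat vu}X$ shows that $Z_{\hat v}\succeq Z_u$ for every interferer $u$ of $v$.

Use the $Z_v$ as inputs of $H$, and let $W_v$ be the resulting interference. By Lemma 2(a) and (b),
$$R_v\ge h(Z_v+W_v+Z_{\hat v})-h(W_v+Z_{\hat v})=h(Z_v+Z_{\hat v})-h(Z_{\hat v})=h(Z_v).$$
Thus $\sum_vR_v\ge K/3$, and the Claim gives $\omega\ne1$. This proves (c).

In all three parts the achievability schemes are linear and the converse covers all codes. The last assertion of the theorem follows. ∎

Adding antennas with zero gains shows that the total DoF is undecidable for every fixed number of antennas per node.

## IV. Exact Complexity of Spatial Interference Alignment

We now return to problem (1). Users with $d_k=0$ can be deleted, and $d_k>\min(M_k,N_k)$ is infeasible. So we define the *type* of a user as a triple $(M,N,d)$ with $1\le d\le\min(M,N)$. What matters is the number of spare antennas, $M-d$ at the transmitter and $N-d$ at the receiver.

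**Theorem 2.** *Let $\mathcal T$ be any nonempty set of types, and let $\mu=\sup_{\mathcal T}(M-d)$ and $\nu=\sup_{\mathcal T}(N-d)$. For channels whose users have types in $\mathcal T$, spatial feasibility is polynomial time solvable if $\mu=0$, or $\nu=0$, or $\mu=\nu=1$. In all other cases it is $\exists\mathbb F$-complete.*

*Proof.* Transposing (1) exchanges $\mu$ and $\nu$. It therefore suffices to treat three cases.

*Case $\mu\ge1$, $\nu\ge2$.* By introducing auxiliary variables, any polynomial system can be written with equations $x=1$, $x=y$, $x+y=z$ and $xy=z$, each involving distinct variables.

For each variable $x$, create a user of type $(2,1,1)$ with direct link $(1,0)$ whose receiver hears no interference. After scaling, its beamformer is $(1,x)^T$. For each equation, create a user of type $(1,3,1)$ with direct link $(1,0,0)^T$ whose transmitter causes no interference. After scaling, its receive filter is $(1,\alpha,\beta)^T$.

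A cross link between these users can impose any one linear relation among $1,x,\alpha,\alpha x,\beta,\beta x$. With one link per variable, we impose:

| Equation | Relations |
|---|---|
| $x=1$ | $x=1$ |
| $x=y$ | $\alpha=x,\ \ \alpha=y$ |
| $x+y=z$ | $\alpha=x,\ \ \beta=\alpha+y,\ \ \beta=z$ |
| $xy=z$ | $\alpha=x,\ \ \beta=\alpha y,\ \ \beta=z$ |

The channel is feasible exactly when the system is solvable.

Two operations preserve feasibility and infeasibility. The first adds an antenna with zero gains. The second changes a user from $(M,N,d)$ to $(M+1,N+1,d+1)$ by adding a transmit antenna and a receive antenna that are linked only to each other. A solution clearly extends to the larger channel. Conversely, deleting the new rows of $U_k$ and $V_k$ lowers the rank of $U_k^TH_{kk}V_k$ by at most one, so $d$ columns of each give a solution for the smaller channel.

These operations turn $(2,1,1)$ into any type with $M-d\ge1$, and $(1,3,1)$ into any type with $N-d\ge2$. This proves hardness. Note that these instances satisfy $\operatorname{rank}H_{kk}=d_k$.

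*Case $\nu=0$.* Every $U_k$ is invertible. Hence (1) is feasible exactly when each $H_{jj}$ has rank at least $d_j$ on $\bigcap_{k\ne j}\ker H_{kj}$.

*Case $\mu=\nu=1$.* After adding antennas with zero gains, $M_k=N_k=d_k+1$. The column spaces of $V_j$ and $U_k$ are hyperplanes $\{v:a_j^Tv=0\}$ and $\{u:b_k^Tu=0\}$. We take the projective points $a_j$ and $b_k$ as unknowns. The direct link condition is the bilinear inequation
$$\beta_k(a_k,b_k)=\det\begin{pmatrix}H_{kk}&b_k\\a_k^T&0\end{pmatrix}\ne0.$$
A nonzero cross link $H_{kj}$ acts according to its rank.

- If $H_{kj}=yx^T$ has rank one, it requires $a_j=x$ or $b_k=y$ as projective points.
- If $H_{kj}=YX^T$ has rank two, with $X$ and $Y$ having two columns each, then the column spaces of $X^TV_j$ and $Y^TU_k$ are nonzero subspaces of $\mathbb F^2$ and must be orthogonal lines. This means $a_j=Xs$ and $b_k=Yt$ with $t^Ts=0$. So $a_j$ and $b_k$ lie in given two-dimensional spaces, and $b_k$ is proportional to the image of $a_j$ under a given isomorphism.
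- If its rank is at least three, the instance is infeasible.

Join two unknowns when they share a rank-two cross link, and fix a spanning tree in each component $c$. Impose all the subspace conditions in $c$, and impose the isomorphisms on tree edges as exact linear equations. This gives a linear space $E_c$ that projects injectively to each unknown of $c$. Unless $c$ is a single node, $\dim E_c\le2$. Each remaining edge imposes a quadratic equation on $E_c$.

The set $D_c$ of consistent assignments in $c$ is therefore of one of two kinds. Either it is the whole projective space of $E_c$ and is infinite, or it has at most two points, defined over an extension of $\mathbb Q$ of degree at most two. When $\mathbb F=\mathbb R$ we keep only real points. If some $D_c$ is empty, we reject.

Each alternative of a rank-one link specifies at most one point of some $D_c$. Call a point *special* if it is specified in this way or lies in a finite $D_c$. For each special point $p\in D_c$, introduce a Boolean variable $[c,p]$. Impose the following clauses, each of which has at most two literals.

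1. At most one variable of each component is true, and at least one is true if $D_c$ is finite.
2. Each rank-one link has a true alternative. An alternative that specifies no point is false.
3. If both arguments of $\beta_k$ lie in $c$, then $[c,p]$ is false whenever $\beta_k$ vanishes at $p$.
4. If its arguments lie in different components $c$ and $c'$, then $[c,p]$ and $[c',q]$ are not both true when $\beta_k(p,q)=0$. Also $[c,p]$ is false when $\beta_k(p,\cdot)$ vanishes on all of $D_{c'}$, and symmetrically.

We also reject if some $\beta_k$ vanishes on all assignments of its components.

These conditions are necessary. Conversely, given a satisfying assignment, fix each component that has a true variable at the corresponding point. All rank-one links are then satisfied. The other components range over full projective spaces, and each $\beta_k$ restricts to a nonzero polynomial on them. A generic choice makes all the $\beta_k$ nonzero.

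All the tests above use linear algebra over fields of degree at most four. Since 2-SAT is polynomial time solvable, so is our problem. ∎

Theorem 2 also classifies the maximization problem of [1]. Suppose all users have $M$ transmit and $N$ receive antennas, and we ask whether the total spatial DoF reaches a given value. If $\min(M,N)=1$ or $M=N=2$, the problem is NP-complete: it is NP-hard by [1], and a tuple can be guessed and then checked by Theorem 2. In every other case it is $\exists\mathbb F$-complete, since our hard instances with $d=1$ have direct links of rank one.

The reductions so far use many users. Our last result fixes the number of users and lets the number of antennas grow.

**Theorem 3.** *Spatial feasibility with $K$ users is polynomial time solvable for $K\le2$. For $K=3$ it is NP-hard, and it is NP-complete when $\mathbb F=\mathbb C$. For every fixed $K\ge4$ it is $\exists\mathbb F$-complete.*

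*Proof.* *Two users.* Let $\{j,k\}=\{1,2\}$ and guess $c_j=\operatorname{rank}(H_{kj}V_j)$. There are polynomially many guesses. After a change of basis, $V_j=[P_j,C_j]$, where $C_j$ has $c_j$ columns and the columns of $P_j$ lie in $\ker H_{kj}$. The tuple is feasible exactly when, for some guess and some such matrices, both
$$[H_{11}P_1,\ H_{11}C_1,\ H_{12}C_2]\quad\text{and}\quad[H_{22}P_2,\ H_{22}C_2,\ H_{21}C_1]$$
have independent columns.

These are Zariski open conditions on one vector space, so they can be tested separately. By Rado's theorem [21], one can choose $n_i$ vectors from subspaces $L_i$, all jointly independent, exactly when $\sum_{i\in I}n_i\le\dim\sum_{i\in I}L_i$ for every index set $I$. Here this amounts to seven rank inequalities for each matrix.

*A criterion for the channel (6).* We claim that $(n,n,n,n-m)$ is feasible for (6) exactly when there is a subspace $\mathcal S\subseteq\mathbb F^n$ such that
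$$\Delta\mathcal S\subseteq\mathcal S,\qquad G\mathcal S\subseteq\mathcal S,\qquad\text{each }\pi_k\text{ is bijective on }\mathcal S. \tag{7}$$
Sufficiency follows from (2). For necessity, let $\mathcal S_k$ be the projection of the signal space of user $k\le3$ to the coordinates $x_k$. Every desired signal must fill the range of its direct link. Hence $\pi_k\mathcal S_k=\mathbb F^m$, and the interference at each receiver $k$ meets $\ker\pi_k$ trivially. So the spaces
$$\mathcal S_2+\mathcal S_3,\qquad\mathcal S_1+\mathcal S_3,\qquad\mathcal S_1+\Delta\mathcal S_2,\qquad\mathcal S_1+G\mathcal S_2$$
have dimension at most $m$. Thus the three $\mathcal S_k$ coincide and satisfy (7). If user 4 is deleted, the same criterion holds without the condition on $G$.

*Four or more users.* Take a hard instance from Theorem 2, and write $\mathbb F^n=\bigoplus_k(\mathbb F^{M_k}\oplus\mathbb F^{N_k})$. Let $\Delta$ act on these summands by distinct integer scalars. Let $G$ have the block $H_{kj}$ from $\mathbb F^{M_j}$ to $\mathbb F^{N_k}$ for $j\ne k$, and zeros elsewhere. Let $\pi_1=\pi_2=\pi_3$ be block diagonal of full row rank, with kernel $\bigoplus_k(\ker H_{kk}\oplus\operatorname{range}H_{kk})$.

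Then (7) says that $\mathcal S=\bigoplus_k(\mathcal S_k\oplus\mathcal I_k)$, where $H_{kj}\mathcal S_j\subseteq\mathcal I_k$ for $j\ne k$, the space $\mathcal S_k$ is a complement of $\ker H_{kk}$, and $\mathcal I_k$ is a complement of $\operatorname{range}H_{kk}$. Since $\operatorname{rank}H_{kk}=d_k$, this is feasibility of the original instance. For $K>4$, add isolated users.

*Three users: hardness.* Take an instance of the NP-complete three-dimensional matching problem, with $n$ triples and three ground sets of size $m$, in which every element lies in some triple. Let $\pi_k$ be the incidence matrix between the $k$-th ground set and the triples, and let $\Delta=\operatorname{diag}(1,\dots,n)$. The $\Delta$-invariant subspaces are the coordinate subspaces. All three $\pi_k$ are bijective on such a subspace exactly when its coordinates form a perfect matching.

*Three users: membership in NP over $\mathbb C$.* Scale the channel matrices to be integral. Feasibility means that there are matrices $V_k$ with $d_k$ columns, $B_k$ with $N_k-d_k$ columns, and $C_{kj}$ such that
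$$H_{kj}V_j=B_kC_{kj}\quad(j\ne k),\qquad Q:=\prod_k\det[H_{kk}V_k,\ B_k]\ne0.$$
The six matrices $C_{kj}$ form a representation of a hexagonal quiver, of type $\tilde A_5$. By the classification in [22], every indecomposable representation of this quiver has bases in which all matrix entries lie in $\{0,1,\lambda\}$, for a single $\lambda\in\mathbb C$. After a change of bases, our equations therefore split into systems $L_i(\lambda_i)\xi_i=0$, one for each indecomposable summand. Here $\xi_i$ collects the columns of the $V_k$ and $B_k$ belonging to that summand, and $L_i(\lambda)$ is affine in $\lambda$ with integer coefficients.

Let $r=\operatorname{rank}L_i(\lambda_i)$. Cramer's rule gives an integer polynomial matrix $\Phi_i(\lambda)$ whose columns span $\ker L_i(\lambda_i)$ at $\lambda=\lambda_i$. The entries of $L_i\Phi_i$ are zero or, up to sign, minors of $L_i$ of order $r+1$. Call $\lambda_i$ *free* if $L_i\Phi_i$ vanishes identically. Otherwise the primitive minimal polynomial $g_i$ of $\lambda_i$ divides every entry of $L_i\Phi_i$, and hence has polynomial size.

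Substitute $\xi_i=\Phi_i(\lambda_i)\tau_i$. Then $Q$ becomes an integer polynomial in the $\lambda_i$ and $\tau_i$, whose degree $\delta$ and coefficient lengths are polynomially bounded. We can move all entries of the $\tau_i$ and all free $\lambda_i$ into $\{0,\dots,\delta\}$ while keeping $Q\ne0$. Let $c$ be the product of the leading coefficients of the $g_i$. Then $c^\delta Q$ is a nonzero algebraic integer, so one of its Galois conjugates has modulus at least 1. After conjugating the $\lambda_i$, we have $|Q|\ge|c|^{-\delta}$. A similar use of approximate roots appears in [23].

The certificate lists the normal form, the $\Phi_i$, the $g_i$, the chosen integers, and rational approximations isolating the chosen roots. The verifier checks that $g_i$ divides $L_i\Phi_i$, or that $L_i\Phi_i=0$ in the free case. It then confirms $Q\ne0$ by evaluating the three determinants to polynomially many bits. Every accepted certificate yields a solution. ∎

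## V. Appendix: Proof of Lemmas 1–3

*Proof of Lemma 1.* Choose powers $P\to\infty$ and codes of lengths $\ell$ whose error probabilities tend to zero and whose normalized sum rates tend to $D(H)$. Let $x_j$ be the random codeword of user $j$, and let $X_j=\lfloor x_j\rfloor$ entrywise. Put $S_k=H_{kk}X_k+W_k$, and write $\mathsf H$ for Shannon entropy. Then
$$I(x_k;y_k)\le I(x_k;S_k)+I(x_k;y_k\mid S_k).$$
The first term equals $\mathsf H(S_k)-\mathsf H(W_k)$. The second is at most the differential entropy of $y_k-S_k$ minus that of the noise. This is $O(\ell)$ uniformly in $P$, because $y_k-S_k$ differs from the noise by a bounded amount in each entry.

Every fixed form is a vector in $\mathbb Z^\ell$ with second moment $O(\ell P)$. Its entropy is therefore at most $\frac\ell2\log P+O(\ell)$. Normalize all entropies by $\frac\ell2\log P$. There are countably many finite lists of forms, so all their normalized entropies converge along a subsequence. Fano's inequality now gives the bound on $D(H)$. ∎

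*Proof of Lemma 2.* (a) The difference $h(A+B)-h(A)$ is the limit of the normalized mutual information $I(B;A+B)$. The other two differences correspond to $I(B;G(A+B))$ and $I(B;A+B+C)$. Apply the data processing inequality.

(b) The statements about $GA$ and about adding or removing $B$ follow from (a). The inequality $h(A+B)\ge h(B)$ gives $h(A)\ge h(B)$, and the statement about equal entropies is immediate from the definition. If $A\succeq B\succeq C$, then
$$h(A)\le h(A+C)\le h(A+B+C)=h(A+B)=h(A).$$
If $A$ absorbs both $B$ and $C$, remove them from $A+B+C$ one at a time.

(c) Let $A,A',A''$ be independent copies. The pair $(A+A'',A'+A'')$ determines $A-A'$, and it has conditional entropy $h(A'')$ given $(A,A')$. Hence
$$h(A-A')+h(A'')\le h(A+A'')+h(A'+A'')=2h(A),$$
which shows $A\succeq-A$.

Suppose $A$ absorbs $GA$ and $G'A$. Then $A\succeq GA\succeq GG'A$. Moreover,
$$h(A+GA'',\ A'+G'A'')\le2h(A)=h(A,A'),$$
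so $(A,A')\succeq(GA'',G'A'')$. Adding the two halves gives $A+A'\succeq(G+G')A''$. Since $A\succeq A+A'$, we obtain $A\succeq(G+G')A$.

Finally, $A\succeq cA$ and $h(cA)=h(A)$ give $cA\succeq A$. Thus $A\succeq cGA$ implies $A\succeq cGA\succeq GA$. ∎

*Proof of Lemma 3.* Let $\tau$ be a new generator and let $\zeta$ be the word $\omega\tau\omega^{-1}\tau^{-1}$. The *letters* are the generators of $\Gamma*\langle\tau\rangle$ and their formal inverses. Let $\Sigma$ consist of $e$, the letters, and one symbol for each prefix of length at least two of a relator or of $\zeta$. Let $z$ be the symbol of $\zeta$. Let $\Lambda$ consist of:

- $(a,e,a)$ and $(e,a,a)$ for every symbol $a$;
- $(g,g^{-1},e)$ for every letter $g$;
- $(p,g,pg)$ whenever $p$ and $pg$ are consecutive prefixes;
- $(r,e,e)$ for every relator $r$.

The semigroup with the relations $ab=c$, for $(a,b,c)\in\Lambda$, is $\Gamma*\langle\tau\rangle$. If $\omega=1$, then $z=e$ in this semigroup. This proves (a).

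For (b), recall that solvable groups are amenable. For every $\delta>0$, Følner's criterion gives a finite set $\Omega\subset\Gamma$, of size $t$, with $|\Omega g\setminus\Omega|\le\delta t$ for all generators $g$. Extend right multiplication by $g$ from $\Omega\cap\Omega g^{-1}$ to a permutation of $\Omega$. Let $A_g$ be its matrix, and let $A_{g^{-1}}=A_g^{-1}$.

The permutation associated with any fixed word agrees with right multiplication at all but $O(\delta t)$ points. So the matrix of each relator differs from $\mathbf I$ by a matrix of rank $O(\delta t)$. Since $\omega\ne1$, the permutation $\sigma$ of $\omega$ has $O(\delta t)$ fixed points.

Color $\Omega$ with $1,2,3$ so that $x$ and $\sigma(x)$ have different colors whenever they are distinct. Let $A_\tau$ be the diagonal matrix of colors, and let $A_{\tau^{-1}}$ be its inverse. The matrix of $\zeta$ is then diagonal and invertible, and its diagonal entries equal 1 only at the fixed points of $\sigma$. Change those entries to 2 to obtain $A_z$. Give every other prefix the product of the matrices of its letters, and put $A_e=\mathbf I$. Every relation in $\Lambda$ now holds up to rank $O(\delta t)$, and $A_z-\mathbf I$ is invertible. Taking $\delta$ small proves (b). ∎
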